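\documentclass[pra,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title{The Supersolid Threshold of the Extended Bose-Hubbard Model: An Exact Theory at Large Coordination Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which density-wave (DW) lobes of the extended Bose-Hubbard model are bordered by a supersolid (SS). We work on hypercubic lattices with coordination number $z\to\infty$, at fixed $V/t$ and $z^2t/U$. At the edge of a lobe, the leading-order mean-field energy is degenerate along a family of states that joins the DW to the superfluid. Two corrections of the same size lift this degeneracy: virtual multiple occupancy, which mean-field theory contains, and intersite quantum fluctuations, which it omits. We prove matching upper and lower bounds that include both. The lobe with $m+1$ and $m$ bosons on the two sublattices has an SS on its particle ($+$) or hole ($-$) side if and only if $U<2z^2t\,c^2(m+1\pm c)$, where $c=V/\sqrt{V^2-4(m+1)^2t^2}$. We obtain the condensate density, the Bragg intensity, and the order of each transition in closed form, and from them the shell structure in a harmonic trap.
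\end{abstract}

\maketitle

\section{Introduction}

Lattice bosons with hopping $t$, on-site repulsion $U$, and nearest-neighbor repulsion $V$ can form a superfluid (SF), a Mott insulator (MI), a density wave (DW), or a supersolid (SS). In a trap these phases occupy concentric shells. Kurdestany, Pai, and Pandit~\cite{kpp} computed the shells with a site-dependent mean-field theory. They reported thin SS regions around all the DW lobes that they studied, and corresponding SS shells.

Whether such thin regions survive beyond mean-field theory is a delicate question. For hard-core bosons, the mean-field energy at the edge of the DW lobe is degenerate along a family of SS states~\cite{degenerate}. Simulations show that quantum fluctuations remove these states and leave a first-order transition~\cite{hardcore}. A finite $U$ favors the SS~\cite{otterlo}. Gutzwiller calculations find a small SS region for $zV<U$ and a large one for $zV>U$~\cite{kovrizhin,iskin}, and strong-coupling expansions locate the lobes~\cite{freericks}. Arguments at small $t$ and Monte Carlo studies establish an SS for $zV\gtrsim U$~\cite{sengupta,ohgoe}. For $U>zV$, Ref.~\cite{sengupta} found indications of a narrow SS on the square lattice but left its existence open.

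The closest rigorous work concerns $V=0$. Farhat, P\'erice, and Petrat proved that the energy per site converges to its mean-field value as $z\to\infty$~\cite{fpp}. With Lemm, they analyzed the minimizers of the mean-field functional~\cite{flpp}. A leading-order result cannot decide the question above, because the competing states differ in energy only at order $1/z$.

Our principal results are as follows. We find the ground-state energy of the quantum model through order $1/z$ when $U$ is of order $z^2t$ or larger, including at the degenerate lobe edges. This precision suffices to prove condensation and checkerboard order in cubes of fixed side as the dimension tends to infinity. We then solve the resulting variational problem. An SS borders the DW lobe of density $m+\frac12$ exactly when
\begin{equation}
U<U_c^{\pm}=2z^2t\,c^2\,(m+1\pm c),\qquad c=\frac{V}{\sqrt{V^2-4(m+1)^2t^2}}, \label{eq:Uc}
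\end{equation}
where $+$ refers to particle doping and $-$ to hole doping. At fixed $V/t$, $U_c^+$ exceeds $zV$ by a factor of order $z$. Mean-field theory misses this threshold: it gives an SS on the particle side for every positive value of $z^2t/U$.

Section~\ref{sec:model} defines the model and proves the corrected mean-field theory. Section~\ref{sec:results} derives the homogeneous phase diagram and then the shell structure. Section~\ref{sec:conclusions} compares our results with earlier work and states their limits.

\section{Model and Corrected Mean-Field Theory}
\label{sec:model}

Let $\Lambda$ be the $d$-dimensional torus of even side $L\ge4$, with sublattices $\mathcal A,\mathcal B$ and $z=2d$. Set $A_{ij}=1/z$ for nearest neighbors and $A_{ij}=0$ otherwise. In units $zt=1$, with $W=zV=V/t$,
\begin{equation}
H=-\sum_{i,j}A_{ij}a_i^\dagger a_j+\frac U2\sum_i n_i(n_i-1)+\frac W2\sum_{i,j}A_{ij}n_in_j-\sum_i\mu_in_i .
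\end{equation}
Occupation numbers are not truncated. We take $\mu_i=\mu$ until the trap is introduced, and $E_0$ denotes the lowest energy over all particle numbers.

Fix an integer $m\ge0$, put $J=m+1$, and write $\mu=m(U+W)+\nu$. We assume $W>2J$, the condition for the DW lobe to exist, and define
\begin{equation}
D=\sqrt{W^2-4J^2},\qquad c=\frac WD,\qquad \nu_\pm=\frac{W\pm D}2,\qquad \delta_0=c-\frac{2J}D .
\end{equation}
We study the limit
\begin{equation}
d\to\infty,\qquad z/U\to\lambda\in[0,\infty),\qquad z(\nu-\nu_0)\to\zeta\in\mathbb R, \label{eq:limit}
\end{equation}
with $m,W,\nu_0$ fixed and $L=L(d)$ arbitrary. Constants $C$ do not depend on $d$ or $L$, and all error terms are uniform in $L$. A \emph{low-energy state} is a sequence of density matrices with $\langle H\rangle\le E_0+o(|\Lambda|/z)$. Every sequence of ground states qualifies.

Put $\sigma=n-m$ and $q=\sigma(\sigma-1)/2$. Up to a constant $E_*$,
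\begin{equation}
H-E_*=-\sum_{i,j}A_{ij}a_i^\dagger a_j+U\sum_iq_i+\frac W2\sum_{i,j}A_{ij}\sigma_i\sigma_j-\nu\sum_i\sigma_i .
\end{equation}
The operator $q$ vanishes on the doublet $\{|m\rangle,|m+1\rangle\}$ and is at least $1$ elsewhere. Let $\Pi$ project on the doublet, and let $b=|m\rangle\langle m+1|$ and $\hat x=b^\dagger b$. The leading Hamiltonian is
\begin{equation}
K=\frac1z\sum_{\langle ij\rangle}h_{ij},\qquad
h_{ij}=-J(b_i^\dagger b_j+b_j^\dagger b_i)+W\hat x_i\hat x_j-\nu_0(\hat x_i+\hat x_j)-e_0 .
\end{equation}
For doublet density matrices let $f(\varrho,\varrho')=\Tr h\,\varrho\otimes\varrho'$. We choose $e_0$ so that $\min f=0$, let $\M$ be the zero set of $f$, and put $H'=H-E_*-e_0|\Lambda|/2$.

For a pair of pure states $\varphi,\varphi'$, write $x,y$ for the expectations of $\hat x$ and $\psi,\psi'$ for those of $b$. Write $\varphi_\perp$ for the state orthogonal to $\varphi$.

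\begin{lemma}[Mean-field minimizers]\label{lem:min}
The set $\M$ consists of the pure pairs with $\bar\psi\psi'\ge0$ and the following densities.
\begin{itemize}
\item[(a)] If $\nu_-<\nu_0<\nu_+$, then $\{x,y\}=\{0,1\}$.
\item[(b)] If $\nu_0\notin[\nu_-,\nu_+]$, then $x=y$ is the point of $[0,1]$ nearest to $(\nu_0+J)/(W+2J)$.
\item[(c)] If $\nu_0=\nu_\pm$, then $xy=\kappa^2(1-x)(1-y)$, where $\kappa=\nu_0/J$.
\end{itemize}
There is a continuous function $\omega>0$ of one pure state such that $f(\varphi_\perp,\varphi')=\omega(\varphi)$ on $\M$.
\end{lemma}

\begin{proof}
At given densities, the minimum of $f+e_0$ is
\[
F=-2J\sqrt{x(1-x)y(1-y)}+Wxy-\nu_0(x+y).
\]
For $\nu_-\le\nu_0\le\nu_+$ we have $\nu_0(W-\nu_0)\ge J^2$, with equality only at the endpoints, and
\[
F+\nu_0=\Big[\sqrt{\nu_0(1-x)(1-y)}-\sqrt{(W-\nu_0)xy}\Big]^2+2\Big[\sqrt{\nu_0(W-\nu_0)}-J\Big]\sqrt{x(1-x)y(1-y)} .
\]
This gives (a) and (c).

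For $\nu_0<\nu_-$, set $\kappa=\nu_-/J<1$. Then
\[
F+\nu_-=\frac J\kappa\Big[\kappa\sqrt{1-(x+y)+xy}-\sqrt{xy}\Big]^2+(\nu_--\nu_0)(x+y).
\]
The square vanishes at $x=y=\kappa/(1+\kappa)$, so larger values of $x+y$ are not optimal. At any smaller or equal value of $x+y$, the bracket is strictly decreasing in $xy$ and is nonnegative at $x=y$. Hence $x=y$, and minimizing the quadratic $F(x,x)$ gives (b). The map $(x,y,\nu_0)\mapsto(1-x,1-y,W-\nu_0)$ handles $\nu_0>\nu_+$. In every case $x,y$ lie both in $\{0,1\}$ or both in $(0,1)$, which forces purity.

On $\M$, the number $f(\varphi_\perp,\varphi')$ is the gap of one site in the field of the other. It equals $J|\psi'/\psi|$ if $0<x<1$, and $|Wy-\nu_0|$ otherwise. In case (b) it is a positive constant. In cases (a) and (c) it equals $[x/\nu_0+(1-x)/(W-\nu_0)]^{-1}$.
\end{proof}

We write $\omega=\omega(\varphi)$, $\omega'=\omega(\varphi')$, and $g=\langle\varphi_\perp\varphi'_\perp|h|\varphi\varphi'\rangle$. The correction to the energy will be the minimum over $\M$ of the continuous function
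\begin{equation}
\Phi(\varphi,\varphi')=-\frac{|g|^2}{\omega+\omega'}-\lambda J\big[(m+2x)|\psi'|^2+(m+2y)|\psi|^2\big]-\zeta(x+y). \label{eq:Phi}
\end{equation}
The first term comes from virtual pairs of excitations on a bond. The second comes from virtual occupation of $|m-1\rangle$ and $|m+2\rangle$. We prove the upper bound first, using commuting two-site gates as in Ref.~\cite{agm}.

\begin{lemma}[Upper bound]\label{lem:up}
For each $(\varphi,\varphi')\in\M$ there is a state with $2z\langle H'\rangle/|\Lambda|\le\Phi(\varphi,\varphi')+o(1)$.
\end{lemma}

\begin{proof}
By gauge invariance take $\varphi,\varphi'$ real, with $\psi,\psi'\ge0$. Put $\varphi$ on $\mathcal A$ and $\varphi'$ on $\mathcal B$. On each site let $s=|\varphi\rangle\langle\varphi_\perp|$, $\tau^1=s+s^\dagger$, and $\tau^2=i(s^\dagger-s)$, using that site's state. Apply the commuting gates $\exp(-i\theta\,\tau_j^2\tau_k^1)$ on all bonds with $j\in\mathcal A$, $k\in\mathcal B$, where $\theta=-g/[z(\omega+\omega')]$.

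The resulting state is real and has an even number of excitations. The lattice has no triangles, so on each bond
\begin{align*}
\langle1-2s_j^\dagger s_j\rangle&=\cos^z2\theta, &
\langle(1-2s_j^\dagger s_j)(1-2s_k^\dagger s_k)\rangle&=\cos^{2z-2}2\theta,\\
\langle s_j^\dagger s_k^\dagger\rangle&=\tfrac12\sin2\theta\cos^{z-1}2\theta, &
\langle s_j^\dagger s_k\rangle&=0 .
\end{align*}
Therefore
\[
\langle h_{jk}\rangle=(\omega+\omega')z\theta^2+2g\theta+O(z^{-2})=-\frac{g^2}{z(\omega+\omega')}+O(z^{-2}).
\]

Next apply, on each site of $\mathcal A$, the isometry obtained by normalizing
\[
|m\rangle\mapsto|m\rangle+\frac{\sqrt{Jm}\,\psi'}U|m-1\rangle,\qquad
|m+1\rangle\mapsto|m+1\rangle+\frac{\sqrt{J(m+2)}\,\psi'}U|m+2\rangle .
\]
On $\mathcal B$ use $\psi$ in place of $\psi'$. Up to $O(U^{-2})$, the operators on $\mathcal A$ pull back to
\[
\sigma\to\hat x,\qquad Uq\to\frac{J\psi'^2}U(m+2\hat x),\qquad a\to\sqrt J\,b+\frac{\sqrt J\,\psi'}U(m+2\hat x).
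\]
Each bond state tends to $\varphi\otimes\varphi'$, so the terms of order $1/U$ can be evaluated in that state. Per pair of sites, the on-site term gives $J/U$ times the bracket in Eq.~(\ref{eq:Phi}), and the hopping gives $-2J/U$ times the same bracket. The shift $\nu-\nu_0$ gives the last term of $\Phi$.
\end{proof}

The lower bound must hold for arbitrary entangled and nonuniform states. We begin by eliminating the levels outside the doublet.

\begin{lemma}[Reduction to the doublet]\label{lem:red}
Let $T_i=(m+2\hat x_i)\sum_{j\ne k}A_{ij}A_{ik}b_j^\dagger b_k$. Then
\[
H'\ge K-\frac1z\sum_i(\lambda JT_i+\zeta\hat x_i)+\sqrt U\sum_iq_i-o(|\Lambda|/z).
\]
\end{lemma}

\begin{proof}
Write $a=\sqrt J\,b+u+v$, where $u$ contains the transitions from levels $n\ge m+2$ and $v$ those from levels $n\le m$. The operators $u^\dagger u$, $vv^\dagger$, $|\sigma-\hat x|$, and $(\sigma-\hat x)^2$ are all at most $Cq$. Thus replacing $\sigma$ by $\hat x$ in the $W$ and $\nu$ terms costs at most $C\sum q_i$. The same bound covers the hopping terms $u_i^\dagger u_j$ and $v_i^\dagger v_j=v_jv_i^\dagger$.

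For a unit vector $\Psi$ and $(Av)_i=\sum_jA_{ij}v_j$, commuting the diagonal terms gives
\[
\|(Av)_i\Psi\|^2\le\|(Av^\dagger)_i\Psi\|^2+C/z\le C\sum_jA_{ij}\langle q_j\rangle+C/z .
\]
We also have
\[
2|\langle u_i\Psi,(Av)_i\Psi\rangle|\le\sqrt U\|u_i\Psi\|^2+U^{-1/2}\|(Av)_i\Psi\|^2 .
\]
Hence the $u$--$v$ hopping terms cost at most $C\sqrt U\sum\langle q_i\rangle+C|\Lambda|/(z\sqrt U)$.

The remaining hopping outside $K$ is $-\sqrt J\sum_i(Y_i+Y_i^\dagger)$, where $Y_i=u_i^\dagger\beta_i+v_i\beta_i^\dagger$ and $\beta_i=\sum_jA_{ij}b_j$. Since $\|\beta_i\|\le1$, we have $|\langle Y_i(1-\Pi_i)\rangle|\le C\langle q_i\rangle$.

After paying these costs and reserving $\sqrt U\sum q_i$, we are left with $U'\sum q_i$, where $U'=U-C\sqrt U$. Because $\Pi_iY_i=0$,
\[
2\sqrt J\,|\langle Y_i\Pi_i\rangle|\le U'\langle q_i\rangle+\frac J{U'}\|Y_i\Pi_i\Psi\|^2 .
\]
Finally,
\[
\Pi_iY_i^\dagger Y_i\Pi_i\le(m+2)\hat x_i\beta_i^\dagger\beta_i+m(1-\hat x_i)\beta_i\beta_i^\dagger=T_i+O(1/z),
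\]
and $z/U'\to\lambda$.
\end{proof}

Apply to each site the channel $\varrho\mapsto\Pi\varrho\Pi+\Tr[(1-\Pi)\varrho]\,|m\rangle\langle m|$. It preserves the expectations of products of $b,b^\dagger,\hat x$ on distinct sites, and hence those of $K$ and $T_i$. We can therefore treat these operators in a state of two-level systems. By Lemmas~\ref{lem:up} and~\ref{lem:red}, a low-energy state satisfies
\begin{equation}
\langle K\rangle\le C|\Lambda|/z. \label{eq:apriori}
\end{equation}

Write a one-site state as $\varrho=(1-p)|\varphi\rangle\langle\varphi|+p|\varphi_\perp\rangle\langle\varphi_\perp|$ with $p\le\frac12$. For two such states define
\[
\dd=f(\varphi,\varphi')+p^2+p'^2 .
\]

\begin{lemma}[Cost of mixedness]\label{lem:mix}
There is a constant $C_0$ such that $f(\varrho,\varrho')\ge2C_0^{-1}[f(\varphi,\varphi')+p+p']$. For each $\alpha\in(0,\frac12)$ there is $p_0>0$ such that, with $\tilde p=\min(p,p_0)$,
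\begin{equation}
f(\varrho,\varrho')\ge(1-\alpha)(\omega\tilde p+\omega'\tilde p')+\dd/C_0 . \label{eq:mix}
\end{equation}
\end{lemma}

\begin{proof}
Bilinearity and $f\ge0$ give
\[
f(\varrho,\varrho')\ge\tfrac14f(\varphi,\varphi')+p(1-p')f(\varphi_\perp,\varphi')+p'(1-p)f(\varphi,\varphi'_\perp).
\]
Near $\M$, Lemma~\ref{lem:min} turns this into the first inequality. Away from $\M$, $f$ is bounded below by compactness. This proves the first inequality, and we take $C_0\ge4$.

The same display proves Eq.~(\ref{eq:mix}) in an $\alpha$-dependent neighborhood of $\M$. Outside it, $\dd/C_0\le f/2$ by the first inequality. The other term is at most $f/2$ if $p_0$ is small enough.
\end{proof}

We next remove long-range correlations by measuring a few random sites. This idea is due to Barak, Raghavendra, and Steurer~\cite{brs}, and was applied to quantum Hamiltonians by Brand\~ao and Harrow~\cite{bh}. To reach the accuracy $o(1/z)$, we feed the energy bound (\ref{eq:apriori}) back into it.

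Put each site into a set $\cS$ independently with probability $\varepsilon$. Measure the sites in $\cS$ with the POVM $\{(1\pm\tau^a/2)/6\}_{a=1,2,3}$, where the $\tau^a$ are now fixed Pauli matrices. The symbol $\E$ averages over $\cS$ and the outcomes. Let $\chi_i$ be the indicator of $i\notin\cS$, and let $\gamma_i=\sum_jA_{ij}\chi_j$.

In the conditional state, an unmeasured site has density matrix $\varrho_i$, with data $\varphi_i,p_i$ and Bloch vector $\br_i$. For $j\ne k$ set
\[
\Delta_{jk}^2=\sum_{a,a'}\big|\mathrm{Cov}(\tau_j^a,\tau_k^{a'})\big|^2,\qquad
\xi_i=\sum_{j\ne k}A_{ij}A_{ik}\Delta_{jk}.
\]
We set $p_j=0$ and $\Delta_{jk}=\Delta_{kj}=0$ for $j\in\cS$. Finally, define
\[
P(\varepsilon)=\frac1{|\Lambda|}\E\sum_i4p_i(1-p_i),\qquad Z(\varepsilon)=\frac1{|\Lambda|}\E\sum_{j\ne k}\Delta_{jk}^2 .
\]

\begin{lemma}[Conditioning]\label{lem:cond}
If Eq.~(\ref{eq:apriori}) holds, there is $\varepsilon\in[z^{-1/8},2z^{-1/8}]$ such that
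\[
P\le Cz^{-7/8},\qquad Z\le Cz^{-3/4},\qquad |\Lambda|^{-1}\E\sum_i\xi_i\le Cz^{-11/8}.
\]
\end{lemma}

\begin{proof}
Measuring one more site $k$ changes $\br_j$ by an increment of mean zero. The outcome $(a,\pm)$ has a probability $\pi\in[\frac1{12},\frac14]$ and gives the increment $\pm\mathrm{Cov}(\tau_k^a,\boldsymbol\tau_j)/(12\pi)$. Thus
\begin{equation}
\Delta_{jk}^2/18\le\text{mean square of the increment}\le\Delta_{jk}^2/6 . \label{eq:inc}
\end{equation}
The derivative $dP/d\varepsilon$ is the sum over $k$ of the expected effect of adding $k$ to $\cS$. Since $4p(1-p)=1-|\br|^2$, we obtain $dP/d\varepsilon\le-Z/18$.

Measurements elsewhere do not change the mean energy of a bond. Hence
\begin{equation}
(1-\varepsilon)^2\langle K\rangle=\frac1z\,\E\sum_{\langle ij\rangle}\chi_i\chi_j\big[f(\varrho_i,\varrho_j)+c_{ij}\big], \label{eq:split}
\end{equation}
where the connected part satisfies $|c_{ij}|\le C\Delta_{ij}$. By Cauchy--Schwarz, the connected parts total at most $C|\Lambda|\sqrt{Z/z}$. By Lemma~\ref{lem:mix}, the $f$ terms total at least $C^{-1}\E\sum_i\gamma_ip_i$. For $\varepsilon\le\frac14$, Chebyshev's inequality gives $\mathrm{Prob}(\gamma_i<\frac12)\le4/z$. It follows that
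\[
P\le C/z+C\sqrt{Z/z},\qquad\text{so}\qquad dP/d\varepsilon\le-C^{-1}z\,(P-C/z)_+^2 .
\]
Integration gives $P\le C/(z\varepsilon)$. Integrating $Z\le-18\,dP/d\varepsilon$ over $[z^{-1/8},2z^{-1/8}]$ then yields a point at which $Z\le Cz^{-3/4}$.

Two distinct sites have at most two common neighbors, so $\sum_{k\ne j}(A^2)_{jk}^2\le2/z^2$. By Cauchy--Schwarz, the mean of $\xi_i$ is at most $\sqrt{2Z}/z$.
\end{proof}

We fix this $\varepsilon$. The symbol $\Av$ denotes the average over bonds, sets $\cS$, and outcomes, conditioned on both ends of the bond being unmeasured.

\begin{lemma}[Lower bound]\label{lem:low}
If Eq.~(\ref{eq:apriori}) holds, then for each $\alpha\in(0,\frac12)$,
\[
\frac{2z\langle K\rangle}{|\Lambda|}\ge\Av\Big[\frac{z\dd}{C_0}-\frac{|g|^2}{\omega+\omega'}\Big]-C\alpha-o(1),
\]
with $C$ independent of $\alpha$.
\end{lemma}

\begin{proof}
We bound the connected parts in Eq.~(\ref{eq:split}). Work in a fixed conditional state, with the seminorm $\|O\|_*=\langle O^\dagger O\rangle^{1/2}$. Let $s_i=|\varphi_i\rangle\langle\varphi_{i\perp}|$. Then $\langle s_i\rangle=0$ and $\langle s_i^\dagger s_i\rangle=p_i$.

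Expand $h_{ij}$ in the one-site bases $\{1,s,s^\dagger,s^\dagger s\}$. The connected part $c_{ij}$ equals $2\,\mathrm{Re}\,g_{ij}\langle s_i^\dagger s_j^\dagger\rangle$ plus finitely many terms $\mathrm{Re}\,k_{ij}\langle O_i^\dagger O'_j\rangle$. Here $|k_{ij}|\le C$, and $O,O'\in\{s,\ s^\dagger s-p\}$.

For the latter terms, $\|O_i\|_*^2\le p_i$ and
\[
\Big\|\sum_jA_{ij}\chi_jk_{ij}O'_j\Big\|_*^2\le\frac Cz\sum_jA_{ij}p_j+C\xi_i .
\]
By Cauchy--Schwarz and Lemma~\ref{lem:cond}, their total expectation is at most
\[
C|\Lambda|\sqrt P\,\big(P/z+z^{-11/8}\big)^{1/2}=O(|\Lambda|z^{-9/8}).
\]

For the pair terms, divide each bond between its ends with weights $w_{ij}=\omega_i/(\omega_i+\omega_j)$. Their sum is $2\,\mathrm{Re}\sum_i\langle s_i^\dagger B_i\rangle$, where $B_i=\sum_jA_{ij}\chi_i\chi_jw_{ij}g_{ij}s_j^\dagger$. We have
\[
\|B_i\|_*^2\le X_i+C\xi_i,\qquad X_i=\sum_jA_{ij}^2\chi_i\chi_jw_{ij}^2|g_{ij}|^2\le C\gamma_i/z .
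\]
Since $\sqrt p\le\sqrt{\tilde p}+p/p_0$,
\[
2|\langle s_i^\dagger B_i\rangle|\le2\sqrt{\tilde p_iX_i}+\frac{Cp_i}{p_0\sqrt z}+C\sqrt{p_i\xi_i}.
\]
The last two terms have mean $o(1/z)$ by Lemma~\ref{lem:cond}. The first vanishes if $\gamma_i=0$. Otherwise the arithmetic--geometric mean inequality gives
\[
2\sqrt{\tilde p_iX_i}\le(1-\alpha)\gamma_i\omega_i\tilde p_i+\frac{X_i}{\omega_i}+\frac{C(\alpha+1-\gamma_i)}z .
\]
The first term on the right is canceled by the first term of Eq.~(\ref{eq:mix}), summed over bonds. In the third, $\E(1-\gamma_i)=\varepsilon\to0$. The second sums to
\[
\sum_i\frac{X_i}{\omega_i}=\frac1{z^2}\sum_{\langle ij\rangle}\chi_i\chi_j\frac{|g_{ij}|^2}{\omega_i+\omega_j}.
\]
Dividing Eq.~(\ref{eq:split}) by $(1-\varepsilon)^2|\Lambda|/(2z)$ completes the proof.
\end{proof}

\begin{proposition}[Corrected mean-field theory]\label{prop}
In the limit (\ref{eq:limit}),
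\[
\frac{2(E_0-E_*)}{|\Lambda|}=e_0+\frac1z\min_{\M}\Phi+o(1/z).
\]
In every low-energy state, $\Av\dd=o(1/z)$ and $\bar q\equiv|\Lambda|^{-1}\sum_i\langle q_i\rangle\to0$. Moreover, the law of $(\varphi,\varphi')$ under $\Av$ concentrates on the minimizers of $\Phi$ in $\M$.
\end{proposition}

\begin{proof}
The conditional state of three unmeasured sites is within $C\sqrt{p_i+p_j+p_k}$ of $\varphi_i\otimes\varphi_j\otimes\varphi_k$ in trace norm. We also have $\mathrm{Re}\,\bar\psi_j\psi_k\le(|\psi_j|^2+|\psi_k|^2)/2$. Since $\varepsilon$ and $P$ tend to zero,
\[
\frac2{|\Lambda|}\sum_i\langle T_i\rangle\le\Av\big[(m+2x)|\psi'|^2+(m+2y)|\psi|^2\big]+o(1).
\]
Similarly, $2|\Lambda|^{-1}\sum_i\langle\hat x_i\rangle=\Av(x+y)+o(1)$. Lemmas~\ref{lem:up}, \ref{lem:red}, and~\ref{lem:low} now give
\[
\min_\M\Phi+o(1)\ge\frac{2z\langle H'\rangle}{|\Lambda|}\ge\frac z{C_0}\Av\dd+\Av\Phi+2z\sqrt U\,\bar q-C\alpha-o(1).
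\]
Thus $\Av\dd=O(1/z)$, and every weak limit of the law of $(\varphi,\varphi')$ is supported on $\M$. Hence $\liminf\Av\Phi\ge\min_\M\Phi$. The law does not depend on $\alpha$, so letting $\alpha\to0$ proves all the assertions.
\end{proof}

\section{Results}
\label{sec:results}

We treat the homogeneous system first. Fix an even $\ell\ge4$, let $L\ge\ell$, and let $Q$ be a cube of side $\ell$. It contains $\ell^d\to\infty$ sites. Besides the mean density $\rho$, we consider the condensate density and the Bragg intensity,
\begin{equation}
n_0=\frac1{|Q|^2}\sum_{i,j\in Q}\langle a_i^\dagger a_j\rangle,\qquad
S_\pi=\frac1{|Q|^2}\Big\langle\Big(\sum_{i\in Q}(-1)^in_i\Big)^2\Big\rangle ,
\end{equation}
both averaged over the translates of $Q$. Here $(-1)^i$ is $1$ on $\mathcal A$ and $-1$ on $\mathcal B$. For $L=\ell$, a positive limit of $n_0$ means macroscopic occupation of the zero-momentum orbital. We call the state an SS if both $n_0$ and $S_\pi$ have positive limits.

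At a lobe edge $\nu_0=\nu_\pm$, define
\begin{equation}
G=2\lambda(J\pm c),\qquad\eta=\pm\zeta+\lambda J(Jc\pm1),\qquad
\Phi_\pm(\delta)=-\frac{J^2}{D(c-\delta)}+\frac{JG}2\delta^2-\eta\delta . \label{eq:Phipm}
\end{equation}
Increasing $\eta$ moves the chemical potential away from the center of the lobe.

\begin{theorem}[Order parameters]\label{thm:order}
In the limit (\ref{eq:limit}), every low-energy state has the following properties.
\begin{itemize}
\item[(a)] If $\nu_-<\nu_0<\nu_+$, then $(\rho,n_0,S_\pi)\to(m+\frac12,0,\frac14)$. This is the DW.
\item[(b)] If $\nu_0\notin[\nu_-,\nu_+]$, then $(\rho,n_0,S_\pi)\to(m+x,Jx(1-x),0)$, with $x$ as in Lemma~\ref{lem:min}(b). This is an SF for $-J<\nu_0<W+J$, and an MI or the vacuum otherwise.
\item[(c)] If $\nu_0=\nu_\pm$ and $\Phi_\pm$ has a unique minimizer $\delta$ in $[0,\delta_0]$, then
\begin{equation}
\rho\to m+\frac{1\pm\delta}2,\qquad n_0\to\frac J4\,\delta\Big(c-\delta+\frac{2J}D\Big),\qquad S_\pi\to\frac{1-2c\delta+\delta^2}4 . \label{eq:op}
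\end{equation}
This is a DW for $\delta=0$, an SS for $0<\delta<\delta_0$, and an SF for $\delta=\delta_0$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The function $\Phi$ at an edge.} Take $\psi,\psi'\ge0$ and write $x+y=1\pm\delta$. Lemma~\ref{lem:min}(c), with $W=J(\kappa+1/\kappa)$ and $D=J|\kappa-1/\kappa|$, gives
\begin{equation}
xy=\frac{(c\pm1)\delta}2,\qquad\psi\psi'=\frac{J\delta}D,\qquad\psi^2+\psi'^2=\delta(c-\delta),\qquad(x-y)^2=1-2c\delta+\delta^2 . \label{eq:family}
\end{equation}
The smaller root of the last expression is $\delta_0$, so $\delta$ ranges over $[0,\delta_0]$. Next,
\[
\omega+\omega'=J\,\frac{\psi^2+\psi'^2}{\psi\psi'}=D(c-\delta),
\]
which extends to $\delta=0$ by continuity. Since $\kappa\psi\psi'=xy$ and $\psi\psi'/\kappa=(1-x)(1-y)$,
\[
|g|=J[x(1-y)+y(1-x)]+W\psi\psi'=J .
\]
The bracket in Eq.~(\ref{eq:Phi}) equals
\[
m\delta(c-\delta)+2xy(1\mp\delta)=(Jc\pm1)\delta-(J\pm c)\delta^2 .
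\]
Therefore $\Phi=\Phi_\pm(\delta)-\zeta$. In all three cases of the theorem, the minimizing pair is unique up to a gauge rotation and exchange of the sublattices.

\emph{Each site determines its neighbors.} In terms of Bloch vectors, $f=f_0(\br)-\mathbf k(\br)\cdot\br'$, with $\mathbf k$ affine. On $\M$ we have $2|\mathbf k|=\omega$. Let $k_0=\frac14\min\omega$, and define the Lipschitz map $\Theta=\mathbf k/\max(|\mathbf k|,k_0)$.

For pure states with $|\mathbf k|\ge k_0$, positivity of $f$ gives $f\ge k_0|\br'-\Theta(\br)|^2/2$. For the other pure states, $f$ is bounded below by compactness. Mixing moves a Bloch vector by $2p$, so for all states
\begin{equation}
|\br'-\Theta(\br)|^2+|\br-\Theta(\br')|^2\le C\dd . \label{eq:partner}
\end{equation}

\emph{Order across a cube.} For every site $i$, measured or not, let $\hat\br_i$ be its Bloch vector conditioned on the outcomes in $\cS\setminus\{i\}$. For a bond $ij$, the two Bloch vectors conditioned on $\cS\setminus\{i,j\}$ have the law that enters $\Av$. They differ from $\hat\br_i,\hat\br_j$ by at most one measurement each. By Eq.~(\ref{eq:inc}), the mean square of this difference, averaged over bonds, is at most $CZ/z=o(1/z)$.

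Define $\Xi_i=(\hat\br_i,\Theta(\hat\br_i))$ on $\mathcal A$ and $\Xi_i=(\Theta(\hat\br_i),\hat\br_i)$ on $\mathcal B$. By Eq.~(\ref{eq:partner}) and Proposition~\ref{prop}, the bond average of $\E|\Xi_i-\Xi_j|^2$ is $o(1/z)$.

The graph Laplacian of $Q$ has gap $2-2\cos(\pi/\ell)\ge4/\ell^2$, and $Q$ has at most $d|Q|$ bonds. The Poincar\'e inequality, averaged over translates, bounds the expected variance of $\Xi$ in $Q$ by
\[
(\ell^2d/4)\,o(1/z)=o(1).
\]
Thus, with probability tending to one, the vectors $\hat\br_i$ in $Q$ are close in mean square to a single minimizing pair, with one member on each sublattice.

\emph{Return to the observables.} For $O\in\{b,\hat x\}$ and $i\ne j$, the correlation $\langle O_i^\dagger O_j\rangle$ equals the mean of the product of the expectations in $\hat\br_i$ and $\hat\br_j$. The error, averaged over translates, is $O(\varepsilon+\sqrt P)$. Terms with $i=j$ contribute $O(1/|Q|)$.

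The averages over $Q$ of $u$, $v$, and $\sigma-\hat x$ have mean squared norm at most $C\bar q+C/|Q|$, by the estimates in Lemma~\ref{lem:red}. Hence
\[
\rho\to m+\frac{x+y}2,\qquad n_0\to\frac J4|\psi+\psi'|^2,\qquad S_\pi\to\frac{(x-y)^2}4 .
\]
Lemma~\ref{lem:min} and Eq.~(\ref{eq:family}) give the stated values.
\end{proof}

It remains to minimize $\Phi_\pm$. Its first term, due to intersite fluctuations, is concave and favors a jump. Its second term favors an SS when $G>0$.

\begin{theorem}[Supersolid threshold]\label{thm:threshold}
As $\eta$ increases at the edge $\nu_\pm$, the minimizer $\delta$ behaves as follows.
\begin{itemize}
\item[(i)] If $G\le1/c^2$, it jumps from $0$ to $\delta_0$. There is a direct first-order DW--SF transition and no SS.
\item[(ii)] If $1/c^2<G<D^2/(4J^2)$, it rises continuously from $0$ to $\delta_*=c-G^{-1/2}$ and then jumps to $\delta_0$. The DW--SS transition is continuous, and the SS--SF transition is first order.
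\item[(iii)] If $G\ge D^2/(4J^2)$, it rises continuously from $0$ to $\delta_*=\delta_0$. Both transitions are continuous.
\end{itemize}
The minimizer is unique except at a jump. In the SS, it is determined by
\begin{equation}
\eta=\eta(\delta)\equiv JG\delta-\frac{J^2}{D(c-\delta)^2},\qquad0<\delta<\delta_* . \label{eq:eos}
\end{equation}
\end{theorem}

\begin{proof}
An interior minimizer $\delta$ must be stationary, which means $\eta=\eta(\delta)$. For this value of $\eta$ and any $\delta'$,
\[
\Phi_\pm(\delta')-\Phi_\pm(\delta)=(\delta'-\delta)^2\Big[\frac{JG}2-\frac{J^2}{D(c-\delta)^2(c-\delta')}\Big].
\]
The bracket is strictly decreasing in $\delta'$. Since $D(c-\delta_0)=2J$, its value at $\delta'=\delta_0$ is $\frac J2[G-(c-\delta)^{-2}]$.

An interior point $\delta$ is therefore a global minimizer exactly when $G\ge(c-\delta)^{-2}$. It is unique if the inequality is strict, and it ties only with $\delta_0$ in the case of equality. Such points exist exactly when $G>c^{-2}$. They fill $(0,\delta_0)$ exactly when $G\ge(c-\delta_0)^{-2}=D^2/(4J^2)$.

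On the range of these points, $d\eta/d\delta$ is twice the bracket at $\delta'=\delta$, and so it is positive. Finally, $\eta$ enters $\Phi_\pm$ only through $-\eta\delta$, so minimizers are nondecreasing in $\eta$. This gives the three cases.
\end{proof}

In ordinary units $\lambda$ is the limit of $z^2t/U$, and the condition $G>1/c^2$ is Eq.~(\ref{eq:Uc}). The SS--SF transition changes order at
\begin{equation}
U_{\rm tri}^\pm=\frac{8(m+1)^2z^2t\,(m+1\pm c)}{(V/t)^2-4(m+1)^2}.
\end{equation}
Three consequences follow within the limit (\ref{eq:limit}).
\begin{itemize}
\item The DW 1/2 lobe ($m=0$) never has an SS on its hole side, because $c>1$.
\item A higher lobe can have an SS on its hole side only if $c<m+1$. This excludes the region near its tip $V=2(m+1)t$.
\item On the particle side, $U_c^+$ diverges as $c^3$ near the tip.
\end{itemize}

We now add the trap. On a finite cubic lattice, let $\mu_i=\mu-V_TR_i^2$, where $R_i$ is the distance from the center. For a site $i_0$, define $\nu=\mu_{i_0}-m(U+W)$.

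\begin{theorem}[Shell structure]\label{thm:trap}
Let $U$ and this local value of $\nu$ obey Eq.~(\ref{eq:limit}). There are lengths $L_d$ and numbers $v_d>0$, depending on the parameters, with the following property. Suppose that $V_T\le v_d$ and that the lattice contains a cube $\Omega$ of side $L_d$ around $i_0$. Then Theorems~\ref{thm:order} and~\ref{thm:threshold} describe every trapped ground state, with $\rho,n_0,S_\pi$ averaged over the cubes $Q\subset\Omega$.
\end{theorem}

\begin{proof}
Replacing one site by the vacuum cannot lower the energy of a ground state. Since $W\ge0$ and $\mu_i\le\mu$,
\[
\frac U2\langle n_i(n_i-1)\rangle\le(|\mu|+1)\langle n_i\rangle+\sum_jA_{ij}\langle n_j\rangle .
\]
At a site that maximizes $\langle n_i^2\rangle$, this bounds $\langle n_i^2\rangle$ independently of $V_T$ and the lattice size. The same argument applies on a torus.

Regard $\Omega$ as a torus with uniform chemical potential $\mu_{i_0}$. Replacing the state in $\Omega$ by a ground state of that torus also cannot lower the trapped energy. So the restriction of the trapped state to $\Omega$ has torus energy per site within
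\[
C_d\Big(L_d^{-1}+\max_{i\in\Omega}|\mu_i-\mu_{i_0}|\Big)
\]
of the minimum, where $C_d$ does not depend on $L_d$ or $V_T$.

Choose $L_d$ so large that the first term is at most $z^{-2}$, and that the cubes wrapping around the torus contribute at most $1/d$ to the observables. The second term tends to zero with $V_T$, because $V_TR_{i_0}^2=\mu-\mu_{i_0}$ is fixed. Choose $v_d$ to make it at most $z^{-2}$. The restriction is then a low-energy state.
\end{proof}

Moving outward from the MI with $m+1$ bosons per site, one therefore meets the shells
\[
\mathrm{MI}_{m+1},\quad\mathrm{SF},\quad[\mathrm{SS}_+],\quad\mathrm{DW},\quad[\mathrm{SS}_-],\quad\mathrm{SF},\quad\mathrm{MI}_m ,
\]
where $\mathrm{MI}_0$ is the vacuum. The shell $\mathrm{SS}_\pm$ is present exactly when $U<U_c^\pm$. To leading order, the four boundaries lie at $V_TR^2=\mu-m(U+W)-\nu$, with $\nu=W+J,\ \nu_+,\ \nu_-,\ -J$. By Eq.~(\ref{eq:eos}), the radii of an SS shell satisfy
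\begin{equation}
zV_T\big(R_{\rm out}^2-R_{\rm in}^2\big)\to JG\delta_*-\frac{J^2}D\Big[\frac1{(c-\delta_*)^2}-\frac1{c^2}\Big]. \label{eq:width}
\end{equation}
Its thickness is smaller than that of the DW shell by a factor of order $z$, although the order parameters (\ref{eq:op}) inside it are of order one.

\section{Conclusions}
\label{sec:conclusions}

We have obtained the phases and trap shells of the extended Bose-Hubbard model, in the limit (\ref{eq:limit}), from its quantum ground states. The degenerate family of Lemma~\ref{lem:min}(c) is known~\cite{degenerate}, as is the general mechanism of selection by zero-point energy~\cite{obd}. What is new is the proof that $\Phi$ makes this selection, together with the resulting thresholds, order parameters, and shell widths.

Restricting to product states removes the first term of $\Phi_\pm$. The mean-field theory of Ref.~\cite{kpp} thus predicts an SS with two continuous transitions whenever $G>0$. Theorem~\ref{thm:threshold} shows that this SS is spurious for $0<G\le1/c^2$, and that its transition to the SF has the wrong order for $1/c^2<G<D^2/(4J^2)$. These errors persist as $z\to\infty$, because the omitted term is as large as the one retained.

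The absence of an SS below the DW 1/2 lobe differs from the diagrams of Ref.~\cite{kpp}, and agrees with the first-order transitions found in Refs.~\cite{kovrizhin,sengupta}. Case (i) at $\lambda=0$ is the high-dimensional counterpart of the hard-core simulations~\cite{hardcore}. Case (ii) is the sequence that the square-lattice data of Ref.~\cite{sengupta} suggest for $V=3t$ and $U=20t$. The criterion $zV\gtrsim U$ of that work concerns $t\to0$ at fixed $z$, so it does not conflict with Eq.~(\ref{eq:Uc}).

Our theorems are asymptotic. Order is proved in cubes of any fixed side as $d\to\infty$, and the jumps are jumps of the limiting order parameters. We do not prove long-range order as $\ell\to\infty$ at fixed $d$, which has recently been achieved for the dilute hard-sphere gas~\cite{openai}. We also claim no error bound at $z=4$ or $z=6$.

With this caveat, the results suggest that experiments should look for an SS on the inner side of a DW shell, near the tip of its lobe. On the outer side of the DW 1/2 shell they should find a density step, of limiting height $\frac12\sqrt{(V-2t)/(V+2t)}$.

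\end{document}
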